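# Polynomial-size Frege proofs of the Kneser–Lovász and Schrijver theorems for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the propositional formulas expressing the Kneser–Lovász theorem and Schrijver's theorem have Frege proofs of size polynomial in the size of the formula. One polynomial works for all $n\ge 2k$, whereas earlier polynomial bounds required $k$ to be fixed. For $k\le n^{1-\varepsilon}$ we obtain polynomial-size proofs in $\mathrm{TC}^0$-Frege. The argument combines a truncated Hopf trace computation with a stability lemma for intersecting families. It examines the colouring only on sets of size $O(k)$.

## 1. Introduction

Let $n\ge 2k\ge 2$ and put $d=n-2k$. The formula $\mathrm{Kneser}_{k,n}$ has a variable $x_{A,c}$ for each $k$-set $A\subseteq[n]$ and each colour $c\in[d+1]$. Its clauses are
$$\bigvee_{c} x_{A,c}\quad\text{for all }A,\qquad\qquad \neg x_{A,c}\vee\neg x_{B,c}\quad\text{for all }c\text{ and all disjoint }A,B.$$
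A set is *stable* if it contains no two cyclically consecutive elements of $[n]$. The formula $\mathrm{Sch}_{k,n}$ consists of the clauses that involve only stable sets. The number of stable $k$-sets is
$$N=\frac{n}{k+d}\binom{k+d}{k}.$$
Both formulas are unsatisfiable, by the theorems of Lovász [12] and Schrijver [15]. A *refutation* of a formula is a proof of its negation, and size is the number of symbols.

### Previous results

- For $k=1$ the formulas are the pigeonhole principle, which has polynomial-size Frege proofs (Buss [2]).
- Istrate and Crăciun [9] proved exponential lower bounds for resolution and bounded-depth Frege. They gave polynomial-size Frege proofs for $k=2$ and polynomial-size extended Frege proofs for $k=3$.
- Aisenberg, Bonet, Buss, Crăciun and Istrate [1] gave polynomial-size extended Frege proofs and quasi-polynomial-size Frege proofs of the Kneser formulas for each fixed $k$.
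- Istrate, Bonchiş and Crăciun [8, Corollary 1] state a polynomial Frege bound for $\mathrm{Sch}_{k,n}$ for each fixed $k$. This is the strongest earlier result that I know of. It is not used here.

All these upper bounds keep $k$ fixed. The method of [1] reduces to instances with $n=O(k^4)$ and treats those by exhaustive search. The introduction of the arXiv version of [1] leaves open whether even quasi-polynomial-size extended Frege proofs exist when $n$ and $k$ both vary.

### The new result

**Theorem 1.** There is an absolute constant $\gamma$ such that the following hold for all $n\ge 2k\ge2$.

1. $\mathrm{Sch}_{k,n}$ has a Frege refutation of size at most $N^{\gamma}$.
2. If $0<\varepsilon\le 1$ and $k\le n^{1-\varepsilon}$, then $\mathrm{Sch}_{k,n}$ has a $\mathrm{TC}^0$-Frege refutation of depth at most $\gamma$ and size at most $N^{\gamma/\varepsilon}$.

The same statements hold for $\mathrm{Kneser}_{k,n}$, with $\binom nk$ in place of $N$.

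Here $\mathrm{TC}^0$-Frege is bounded-depth Frege with threshold gates. The formulas have at least $N$ and $\binom nk$ clauses respectively, so part 1 is optimal up to the value of $\gamma$. I have not tried to make $\gamma$ small.

The Kneser statements follow from the Schrijver statements, since $\mathrm{Kneser}_{k,n}$ contains all clauses of $\mathrm{Sch}_{k,n}$. For $d=0$ the formula $\mathrm{Sch}_{k,n}$ has three clauses, so we assume $d\ge1$.

### Method and credit

When $n=O(k)$, a chain-level form of Fan's parity argument [5] can be made polynomial. For larger $n$ we show that all but $O(k)$ colour classes are approximately stars, and we name each such colour after its centre. A trace computation then produces a set of size $O(k)$ whose colours contradict this structure. Approximate stars replace the exact stars used in [1], which can be absent from optimal colourings when $n=2(k-1)^2$ [11].

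Several ingredients are known. The labelling of sign vectors follows Matoušek [13], Ziegler [16] and Meunier [14]. Chain-level versions of Fan's argument appear in [7]. Traces of equivariant chain maps are a classical tool, used for Kneser-type theorems in [16]. Lemma 5 is a crude version of Friedgut's stability theorem [6] and starts from the same Hoffman-type inequality. Lemma 6 is in the spirit of the estimates for cross-intersecting families in [4]. The new step is to stop the trace computation in dimension $O(k)$ and to use stability to obtain a contradiction there.

Sections 2–4 derive a contradiction from a hypothetical colouring. Section 5 turns this derivation into a short propositional proof.

## 2. Parity arguments

Put
$$r=2k-1,\qquad s=\min(n,\,2^{20}k).$$
Call a set *small* if it has at most $s$ elements.

Let $D$ be a set of $d$ positive integers. A *palette on $D$* assigns a set $\Gamma(X)\subseteq D$ to each small $X\subseteq[n]$, so that:

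- **(P1)** If $X\subseteq Y$, then $\Gamma(X)\subseteq\Gamma(Y)$.
- **(P2)** If $X\cap Y=\emptyset$, then $\Gamma(X)\cap\Gamma(Y)=\emptyset$.
- **(P3)** If $i_1<\dots<i_{2k}$, then $\Gamma(\{i_1,i_3,\dots,i_{2k-1}\})\cup\Gamma(\{i_2,i_4,\dots,i_{2k}\})\neq\emptyset$.

An assignment satisfying $\mathrm{Sch}_{k,n}$ gives a palette on $[d]$, namely
$$\Gamma(X)=\{c\in[d]:\ x_{A,c}\text{ is true for some stable $k$-set }A\subseteq X\}.\tag{1}$$
For (P3), the two sets are stable and disjoint, so they cannot both have the omitted colour $d+1$. In the rest of this section $\Gamma$ is any palette on $D$.

### Faces and chains

A *face on $V$* is a set $\sigma\subseteq V\cup(-V)$ containing no pair $\{i,-i\}$. Write $\sigma^+=\{i>0:i\in\sigma\}$ and $\sigma^-=\{i>0:-i\in\sigma\}$. A face is *alternating* if its signs alternate when it is listed by increasing absolute value. A small face on $[n]$ is *rich* if it has an alternating subface of size $2k$.

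For a small face $\sigma$ on $[n]$, let
$$f(\sigma)=\Gamma(\sigma^+)\cup(-\Gamma(\sigma^-)).$$
By (P2), this is a face on $D$. The map $f$ preserves inclusion and satisfies $f(-\sigma)=-f(\sigma)$. If $\sigma$ is rich, then $f(\sigma)\ne\emptyset$ by (P1) and (P3). In that case let $\lambda(\sigma)$ be the element of $f(\sigma)$ of least absolute value. Then $\lambda(-\sigma)=-\lambda(\sigma)$.

We compute in the commutative $\mathbb F_2$-algebra with generators $y_i$, for nonzero integers $i$, and relations $y_i^2=0$. We identify a face $\sigma$ with the monomial $\prod_{i\in\sigma}y_i$. Let $C_j(V)$ be the span of the faces on $V$ of size $j$, and write $C_j=C_j([n])$. Let $\partial$ be the derivation with $\partial y_i=1$, and let $\nu$ be the automorphism $y_i\mapsto y_{-i}$. Then $\partial^2=0$ and $\partial\nu=\nu\partial$.

Define a linear functional $a$ by setting $a(\sigma)=1$ if $\sigma$ is empty, or is alternating with first sign positive, and $a(\sigma)=0$ otherwise. Every nonempty face satisfies
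$$a(\partial\sigma)=a(\sigma)+a(\nu\sigma).\tag{2}$$
Indeed, if $\sigma$ is alternating, exactly one deletion gives a face with $a=1$. Otherwise, fix two consecutive elements of $\sigma$ with equal signs. An alternating face can arise only by deleting one of these two, and both deletions give the same sign sequence.

For a set $X$ of positive integers put $z_X=\prod_{i\in X}(y_i+y_{-i})$. Then $\partial z_X=0$ and $\nu z_X=z_X$.

### A chain map

Define $\psi$ on small faces on $[n]$ as follows, and extend it linearly:
$$\psi(\sigma)=\begin{cases}a(\sigma)&\text{if }|\sigma|=r,\\ y_{\lambda(\sigma)}\,\psi(\partial\sigma)&\text{if $\sigma$ is rich},\\ 0&\text{otherwise.}\end{cases}\tag{3}$$

**Lemma 2.** For every small face $\sigma$ on $[n]$:

1. $\psi(\sigma)$ is a sum of subfaces of $f(\sigma)$ of size $|\sigma|-r$;
2. $\partial\psi(\sigma)=\psi(\partial\sigma)$;
3. $\psi(\nu\sigma)=\nu\psi(\sigma)$ if $|\sigma|>r$.

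*Proof.* Use induction on $|\sigma|$. Part 1 follows from (3), since $f$ preserves inclusion and $\lambda(\sigma)\in f(\sigma)$.

If $|\sigma|\le r$, both sides of part 2 vanish. If $|\sigma|=r+1$, then (2) shows that $\psi(\partial\sigma)$ is $1$ when $\sigma$ is rich and $0$ otherwise. Accordingly $\psi(\sigma)$ is $y_{\lambda(\sigma)}$ or $0$, which gives parts 2 and 3.

Let $|\sigma|>r+1$. If $\sigma$ is not rich, neither are its subfaces, and all terms vanish. If it is rich, then
$$\partial\psi(\sigma)=\psi(\partial\sigma)+y_{\lambda(\sigma)}\,\partial\psi(\partial\sigma)=\psi(\partial\sigma)+y_{\lambda(\sigma)}\,\psi(\partial^2\sigma)=\psi(\partial\sigma).$$
Part 3 follows from the induction hypothesis and $\lambda(-\sigma)=-\lambda(\sigma)$. ∎

**Lemma 3 (Fan's argument).** Every small $X\subseteq[n]$ satisfies $|\Gamma(X)|\ge|X|-r$.

*Proof.* Let $X=\{u_1<\dots<u_t\}$ with $t>r$, and write $z_j=z_{\{u_1,\dots,u_j\}}$. We have $a\psi(z_r)=1$. For $r\le j<t$ put $h=y_{u_{j+1}}z_j$. Then $\partial h=z_j$ and $h+\nu h=z_{j+1}$. By Lemma 2 and (2),
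$$a\psi(z_j)=a\partial\psi(h)=a\psi(h)+a\nu\psi(h)=a\psi(z_{j+1}).$$
Thus $\psi(z_t)\ne0$. By Lemma 2(1), there is a face on $\Gamma(X)$ of size $t-r$. ∎

**If $s=n$, we already have a contradiction:** taking $X=[n]$ gives $d\ge d+1$. From here to the end of Section 4, assume that
$$s=2^{20}k<n.$$

**Lemma 4 (truncated trace).** If $D\subseteq[n]$, there is a face $\sigma$ on $[n]$ of size $s$ such that
$$\sigma^+\cap D\subseteq\Gamma(\sigma^-)\qquad\text{and}\qquad\sigma^-\cap D\subseteq\Gamma(\sigma^+).$$

*Proof.* The set $[n]\setminus D$ has $2k$ elements. Write it as $K\cup\{i_0\}$ with $|K|=r$. For $j\le s$ define linear maps $\Psi:C_j\to C_j$ and $H:C_j\to C_{j+1}$ by
$$\Psi(\sigma)=z_K\cdot\nu\psi(\sigma),\qquad H(\sigma)=y_{i_0}\Psi(\sigma).$$
Their values are sums of faces because $K$, $\{i_0\}$ and $D$ are disjoint. By Lemma 2, $\Psi$ commutes with $\partial$. Hence $\partial H+H\partial=\Psi$.

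Put $T_j=\operatorname{tr}(\partial H\mid C_j)\in\mathbb F_2$. Since $\operatorname{tr}(H\partial\mid C_j)=\operatorname{tr}(\partial H\mid C_{j-1})$, we have
$$\operatorname{tr}(\Psi\mid C_j)=T_j+T_{j-1}\qquad(1\le j\le s).$$
We evaluate these traces.

- The map $\Psi$ vanishes on $C_{r-1}$, so $T_{r-1}=0$.
- On $C_r$ we have $\Psi(\sigma)=a(\sigma)z_K$, so its trace is $a(z_K)=1$.
- For $j>r$, the map $\Psi$ commutes with $\nu$. Its diagonal entries at $\sigma$ and $-\sigma$ are therefore equal, so its trace is $0$.

It follows that $T_s=1$. So some face $\sigma$ of size $s$ occurs in $\partial H(\sigma)$. By Lemma 2(1),
$$\sigma\subseteq\{i_0\}\cup K\cup(-K)\cup(-f(\sigma)),$$
which gives the two inclusions. ∎

## 3. Almost all colours have centres

Let $\Gamma$ be the palette (1). A *$p$-random* subset of a set contains each element independently with probability $p$. A *random half* is a $\frac12$-random subset.

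**Lemma 5.** Let $U$ be finite and $0<p\le2^{-14}$. Let $F:2^U\to\{0,1\}$ satisfy $F(A)F(B)=0$ whenever $A\cap B=\emptyset$. Let $A$ be a $p$-random subset of $U$, and suppose that $\alpha=\mathbb E F(A)\ge p/2$. Then some $i\in U$ satisfies $\mathbb E[F\mid i\in A]>1/64$.

*Proof.* Let $\xi_i$ be the indicator of $i\in A$. Put
$$v=p(1-p),\quad \kappa=\frac p{1-p},\quad b_i=\mathbb E[F\mid i\in A]-\mathbb E[F\mid i\notin A],\quad W=v\sum_i b_i^2 .$$
Expand $F$ in the orthonormal basis $\prod_{i\in S}\bigl((\xi_i-p)/\sqrt v\bigr)$, $S\subseteq U$. Then $\hat F(\emptyset)=\alpha$ and $\sum_i\hat F(\{i\})^2=W$.

Choose disjoint sets $A,B$ by placing each element independently in $A$, in $B$, or in neither, with probabilities $p$, $p$, $1-2p$. The two indicators of an element have correlation $-\kappa$. Hence $\mathbb E[F(A)F(B)]=\sum_S(-\kappa)^{|S|}\hat F(S)^2$. Parseval's identity gives
$$\mathbb E[F(A)F(B)]\ge\alpha^2-\kappa W-\kappa^3\,\mathbb EF^2,\qquad W\le\mathbb EF^2.\tag{4}$$
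These two inequalities hold for every real function $F$.

For our $F$ we have $\mathbb E[F(A)F(B)]=0$ and $\mathbb EF^2=\alpha$. Thus $W\le\alpha$ and $\alpha^2\le\kappa W+\kappa^3\alpha$. It follows that
$$W\le\alpha\le\kappa+\kappa^3\le2p,\qquad W\ge\alpha\Bigl(\frac{1-p}2-\kappa^2\Bigr)\ge\frac\alpha4>0 .$$

Suppose the conclusion fails. Since $\mathbb E[F\mid i\notin A]\le\alpha/(1-p)\le1/64$, we get $|b_i|\le1/64$ for all $i$. Let $g=\sum_i b_i(\xi_i-p)$. Direct expansion gives $\mathbb E[Fg]=W$ and
$$\mathbb Eg^4=3W^2+v(1-6v)\sum_i b_i^4\le3W^2+2^{-12}W.\tag{5}$$
Distinguishing the cases $g\le1/8$ and $g>1/8$, we have pointwise
$$Fg\le F/8+512g^4.\tag{6}$$
Taking expectations and using $\alpha\le4W$ and $W\le 2^{-13}$, we obtain
$$W\le\frac\alpha8+1536W^2+\frac W8\le\Bigl(\frac12+\frac3{16}+\frac18\Bigr)W<W,$$
a contradiction. ∎

Call $i\in[n]$ a *$j$-centre* of the colour $c$ if, for every small $X\subseteq[n]\setminus\{i\}$, a random half $Y$ of $X$ satisfies
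$$\Pr[c\in\Gamma(Y)]\le2^{-j}.\tag{7}$$
Every element is a $0$-centre. The *rank* $\rho(c)$ is the largest $j\in\{0,\dots,n\}$ for which $c$ has a $j$-centre. The *centre* of $c$ is its least $\rho(c)$-centre.

Let $F_c(A)=1$ if $A$ is small and $c\in\Gamma(A)$, and let $F_c(A)=0$ otherwise.

**Lemma 6.** Let $j\ge128$, $0<p\le1/(128j)$ and $U\subseteq[n]$. If $\mathbb EF_c(A)\ge p/2$ for a $p$-random $A\subseteq U$, then $c$ has a $j$-centre.

*Proof.* By (P2) and Lemma 5, some $i\in U$ has $\mathbb E[F_c\mid i\in A]>1/64$. Fix a small $X\subseteq[n]\setminus\{i\}$. Let $m(q)=\Pr[c\in\Gamma(Y)]$, where $Y$ is a $q$-random subset of $X$. By (P1), $m$ is nondecreasing.

Let $R$ be a $p$-random subset of $[n]\setminus\{i\}$, independent of $Y$. Then $Y\setminus R$ is a $q(1-p)$-random subset of $X$. The set $A'=(R\cap U)\cup\{i\}$ is distributed as $A$ conditioned on $i\in A$, and it is disjoint from $Y\setminus R$. By (P1) and (P2), if $c\in\Gamma(Y\setminus R)$, then $c\in\Gamma(Y)$ and $F_c(A')=0$. Therefore
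$$m(q(1-p))\le\tfrac{63}{64}\,m(q).$$
Apply this $64j$ times, starting from $q=1$. Since $(1-p)^{64j}\ge1-64jp\ge\frac12$, we get $m(\frac12)\le(63/64)^{64j}\le2^{-j}$. ∎

Let $L_j$ be the set of colours of rank less than $j$. Let $U_j$ be the set of elements of $[n]$ that are not the centre of any colour of rank at least $j$. There are $d-|L_j|$ such colours, so $n-|U_j|\le d-|L_j|$. In particular, $|L_j|\le|U_j|$. Put
$$w_j=\sum_{c:\ \rho(c)\ge j}2^{-\rho(c)}.$$

**Lemma 7.** For $128\le j\le n+1$ we have $w_j\le k$ and $|U_j|<1536kj$.

*Proof.* Use downward induction on $j$. The case $j=n+1$ is trivial. For $j\le n$, the induction hypothesis gives
$$w_j\le\sum_{l=j}^n2^{-l}|L_{l+1}|\le1536k\sum_{l\ge j}(l+1)2^{-l}=1536k(2j+4)2^{-j}\le k.$$

Let $X\subseteq U_j$ be small, and let $A$ be a random half of $X$. By Lemma 3, $\mathbb E|\Gamma(A)|\ge|X|/2-2k$. The colours outside $L_j$ have their centres outside $X$, so they contribute at most $w_j$ to this expectation. Hence
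$$\sum_{c\in L_j}\ 2^{-|X|}\sum_{A\subseteq X}F_c(A)\ \ge\ \frac{|X|}2-3k.\tag{8}$$

Suppose that $t=|U_j|\ge1536kj$, and put $p=12k/t\le1/(128j)$. Let $X$ be a $2p$-random subset of $U_j$, and let $A$ be a random half of $X$. Then $A$ is $p$-random. Also $\mathbb E|X|=24k$ and $\mathbb E|X|^2\le(24k)^2+24k\le600k^2$. By (8),
$$\sum_{c\in L_j}\mathbb EF_c(A)\ \ge\sum_{X\text{ small}}\Pr(X)\Bigl(\frac{|X|}2-3k\Bigr)\ \ge\ \mathbb E\Bigl[\frac{|X|}2-\frac{|X|^2}{2s}-3k\Bigr]\ \ge\ 6k=\frac{pt}2.$$
The second inequality holds because the last bracket is negative when $|X|>s$.

Since $|L_j|\le t$, some $c\in L_j$ has $\mathbb EF_c\ge p/2$. By Lemma 6, this colour has rank at least $j$, a contradiction. ∎

## 4. The contradiction

Put $U=U_{128}$ and $I=[n]\setminus U$. By Lemma 7, $|U|<196608k$ and $w_{128}\le k$.

For $i\in I$, let $c_i$ be the least colour of rank at least $128$ with centre $i$. These colours are distinct. Call the remaining $d-|I|=|U|-2k$ colours *spare*. Rename each $c_i$ as $i$, and rename the spare colours, in order, as the first $|U|-2k$ elements of $U$. This gives a palette on a set $D$ with $I\subseteq D\subseteq[n]$.

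Apply Lemma 4 to this palette. In terms of the original colours, we obtain a face $\sigma$ of size $s$ with
$$c_i\in\Gamma(\sigma^-)\ \text{ for }i\in\sigma^+\cap I,\qquad c_i\in\Gamma(\sigma^+)\ \text{ for }i\in\sigma^-\cap I.$$

Let $X$ be either $\sigma^+\cap I$ or $\sigma^-\cap I$, and let $Y$ be a random half of $X$. If $i\in X$, then $c_i\notin\Gamma(Y)$ by (P2). If $i\in I\setminus X$, then $\Pr[c_i\in\Gamma(Y)]\le2^{-\rho(c_i)}$ by (7). Counting the spare colours as well, Lemma 3 gives
$$\frac{|X|}2-2k\ \le\ \mathbb E|\Gamma(Y)|\ \le\ (|U|-2k)+w_{128}.$$
Thus $|X|\le2|U|+2k$ for both choices of $X$. Consequently
$$2^{20}k=|\sigma|\le|U|+2(2|U|+2k)<983044k<2^{20}k,$$
which is the required contradiction.

## 5. The propositional proof

In this section *polynomial* means $N^{O(1)}$ with an absolute exponent, and *short* means of polynomial size. Since $k,d\ge1$, we have $n\le N$ and $2^{\min(k,d)}\le N$.

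### 5.1 Arithmetic in Frege

We use the following standard result.

> **Fact.** Comparison, addition, subtraction, multiplication and iterated addition of binary integers have polynomial-size bounded-depth threshold formulas with the following property. The axioms of ordered commutative rings, and the recursion $\sum_{i<m+1}u_i=\sum_{i<m}u_i+u_m$, have polynomial-size $\mathrm{TC}^0$-Frege proofs. Frege polynomially simulates these proofs.

These proofs are the propositional translations of theorems of the theory $\mathrm{VTC}^0$. See [3, Chapters IX and X] and the summary in [10, §2].

A *bit* is a short formula, read as $0$ or $1$. A *quantity* is an expression built from bits and rational constants of polynomial bit-length, using a bounded number of layers of polynomially long sums and binary products. Denominators are constants and are cleared before translation. The following steps have short proofs.

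- **(R1) Identities.** Two quantities that are equal as formal polynomials can be proved equal: expand both into their polynomially many monomials and sort. The same holds over $\mathbb F_2$, by taking last bits.
- **(R2) Inequalities.** We may use ordered-ring reasoning, and we may take nonnegative linear combinations of polynomially many proved inequalities.
- **(R3) Quadratic forms.** Let $Q$ be a positive semidefinite rational quadratic form of polynomial dimension and bit-length. Then $Q\ge0$ can be proved for any quantities as arguments. Indeed, symmetric Gaussian elimination writes $Q$ as a nonnegative combination of squares of rational linear forms. All coefficients are quotients of minors, so they have polynomial bit-length. Now apply (R1) and (R2).
- **(R4) Cases and induction.** We may split into polynomially many cases, choose the first true bit of a list, and use induction along a polynomially long list of short formulas.

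Constants that do not depend on the colouring are simply written into the proof. The proof need not compute them.

### 5.2 There are polynomially many objects

Put $\ell=s-r$. This bounds the degree of every value of $\psi$.

**Case I: $s=n\le2^{20}k$.** Here $\ell=d+1$ and $d\le2^{20}\min(k,d)$, so $2^\ell$ is polynomial. So is the number $4^d$ of subsets of $D\cup(-D)$.

A nonempty face on $[n]$ is determined by its first sign, its absent positions, and the positions that repeat the preceding sign. A rich face has at most $d$ positions of these last two kinds. So the number of rich faces is at most
$$2\sum_{j\le d}\binom{2n}j\le2\Bigl(\frac{2en}d\Bigr)^d\le2(4e)^d\Bigl(\frac{k+d}d\Bigr)^d\le2(4e)^dN,$$
which is polynomial. In this case we use $\Gamma$ only on $[n]$ and on the sets $\sigma^\pm$ with $\sigma$ rich.

**Case II: $s=2^{20}k<n$.** The number of subsets of $[n]\cup(-[n])$ of size at most $s+1$ is at most
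$$\Bigl(\frac{2en}{s+1}\Bigr)^{s+1}\le(n/k)^{s+1}.$$
This is polynomial, since $N\ge(n/k-1)^k\ge(n/k)^{k/2}$. In particular, there are polynomially many small sets and small faces.

In both cases $2^\ell$ and $(n/k)^\ell$ are polynomial.

### 5.3 Short formulas for the chain map

By (1), "$c\in\Gamma(X)$" is a disjunction of variables. The required instances of (P1)–(P3) follow directly from the clauses.

For any palette given by bits, "$\lambda(\sigma)=c$" is a bit. From (P1)–(P3) we get short proofs that a rich face $\sigma$ has exactly one label, that this label lies in $f(\sigma)$, and that $\lambda(-\sigma)=-\lambda(\sigma)$. We represent algebra elements by their lists of coefficient bits. By §5.2, these lists have polynomial length.

Unfolding (3) directly could give formulas with about $\ell!$ terms, so we use divide and conquer. For rich faces $\pi\subseteq\sigma$ with $l=|\sigma\setminus\pi|$, define $\Phi(\pi,\sigma)$ as follows. It is $1$ if $l=0$, and it is $y_{\lambda(\sigma)}$ if $l=1$. For $l\ge2$ it is given by
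$$\Phi(\pi,\sigma)=\sum_{\substack{\pi\subseteq\omega\subseteq\sigma\\|\omega\setminus\pi|=h}}\Phi(\pi,\omega)\,\Phi(\omega,\sigma)\tag{9}$$
with $h=\lfloor l/2\rfloor$.

Each coefficient in (9) is a parity of at most $4^l$ conjunctions of two earlier coefficients. There is one conjunction for each choice of $\omega$ and each splitting of the monomial. Parity has polynomial-size formulas, so the largest formula size $S(l)$ for lengths up to $l$ satisfies
$$S(l)\le2^{O(l)}S(\lceil l/2\rceil).$$
Hence $S(\ell)\le2^{O(\ell)}S(1)$, which is polynomial.

We next prove (9) for every $0\le h\le l$, by induction on $l$. The cases $h=0$ and $h=l$ are immediate. Suppose $0<h<\lfloor l/2\rfloor$. In the defining sum, expand each left factor at distance $h$ from $\pi$, interchange the two sums, and contract the inner sum. The expansion and contraction are instances of (9) for shorter intervals, and the interchange is (R1). The case $\lfloor l/2\rfloor<h<l$ is symmetric. There are polynomially many instances, so the whole derivation is short.

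For rich $\sigma$, define
$$\psi(\sigma)=\sum_{\substack{\pi\subseteq\sigma\text{ alternating}\\|\pi|=2k}}y_{\lambda(\pi)}\,\Phi(\pi,\sigma).$$
For other faces use the constants in (3). All coefficients are bits. The recursion (3) is immediate when $|\sigma|=2k$. For larger $\sigma$ it follows from (9) with $h=l-1$.

### 5.4 Translating Section 2

We read every algebra equation coefficient by coefficient. Lemma 2(1) becomes the family of implications "if the monomial $\tau$ has coefficient $1$ in $\psi(\sigma)$, then $\tau\subseteq f(\sigma)$". Each induction step of Lemma 2 uses only (3), the palette axioms, the stated properties of $\lambda$, earlier steps and (R1).

For a face that is not rich, the assertions of Lemma 2 concern constants only. In any linear combination of values of $\psi$, we collect the contributions of all such faces into one constant. So even in Case I, the expressions $\psi(z_j)$ and $\psi(h)$ in Lemma 3 have polynomially many terms. Each equation in the proof of Lemma 3 then follows by (R1) from the instances of Lemma 2 for rich faces. Thus each instance of Lemma 3 that we use has a short proof. This completes the Frege refutation in Case I.

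In Case II, fix $D\subseteq[n]$. The matrices in Lemma 4 have polynomial dimensions, and their entries are $\mathbb F_2$-linear combinations of coefficients of $\psi$. The matrix and trace identities follow from Lemma 2 by (R1). Finally, a parity equal to $1$ has a summand equal to $1$. So the conclusion of Lemma 4, a disjunction over the faces of size $s$, has a short proof from (P1)–(P3).

### 5.5 Translating Section 3

**Definitions.** Inequality (7) is a linear inequality in at most $2^s$ bits. Hence the statements describing centres, ranks, and membership in $L_j$ and $U_j$ are bits, and $w_j$ is a quantity. All of them are defined directly from $\Gamma$, without recursion on $j$. To prove $n-|U_j|\le d-|L_j|$, bound the bit "$i\notin U_j$" by the number of colours of rank at least $j$ with centre $i$, and sum over $i$.

**Lemma 5, for a fixed set $U$ and $p=12k/t$.** We use it only for $F=F_c$. Thus $F(A)$ is a bit for small $A$ and is the constant $0$ otherwise. The numbers $\alpha$, $b_i$, $g(A)$ and the conditional expectations are rational linear forms in these polynomially many bits. Their coefficients have bit-length polynomial in $n$, as do all the probabilities used below.

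The inequalities (4) are homogeneous quadratic inequalities with rational coefficients, valid for all real $F$. They therefore follow from (R3), and the Fourier expansion does not appear in the propositional proof. The equations $\mathbb E[F(A)F(B)]=0$ and $\mathbb EF^2=\alpha$ are proved term by term. The equation $\mathbb E[Fg]=W$ is an instance of (R1).

We sum (6) over small $A$ only, which suffices because $F$ vanishes elsewhere. In place of the equality in (5), we then need
$$\sum_{A\text{ small}}\Pr(A)\,g(A)^4\le3W^2+v(1-6v)\sum_i b_i^4.$$
As a polynomial in the $b_i$, the right side minus the left side equals $\sum_{A\text{ not small}}\Pr(A)\,g(A)^4$. After collecting terms, this is a positive semidefinite quadratic form in the at most $n^2$ products $b_ib_{i'}$. So (R1) and (R3) apply. The rest of Lemma 5 uses (R2).

**Lemma 6, for fixed $U$ and $p$.** The inequality $m(q(1-p))\le\frac{63}{64}m(q)$ comes from averaging inequalities of the form
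$$F_c(Y')\le F_c(Y)\,(1-F_c(A')),\qquad Y'\subseteq Y\subseteq X,\quad Y'\cap A'=\emptyset.$$
For given $Y$ and $Y'$, all sets $A'$ that are not small give the same inequality. After merging equal inequalities, the average therefore has polynomially many terms. The monotonicity of $m$ is an average of instances of (P1) over pairs $Y'\subseteq Y\subseteq X$. There are $64j\le64n$ iterations, so (R2) and (R4) give a short proof.

**Lemma 7.** The bound on $w_j$ follows by (R2). So does (8), for each small $X$, under the hypothesis $X\subseteq U_j$.

The set $U_j$ depends on the colouring, so we move it to a fixed set. Split into cases according to $t=|U_j|$. Let $\theta$ be the permutation of $[n]$ that lists first $U_j$ and then its complement, each in increasing order. The statement "$\theta(u)=i$" is a bit, defined by counting. Induction on partial counts gives short proofs that $\theta$ is a bijection, maps $[t]$ onto $U_j$, and is increasing on $[t]$ and on $[n]\setminus[t]$.

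For a small set $S$, the restriction $\theta|_S$ is determined by the two small sets $\theta(S\cap[t])$ and $\theta(S\setminus[t])$. It therefore has polynomially many possible values. That exactly one of them occurs has a short proof, obtained by adding the elements of $S$ one at a time. The same holds for restrictions of $\theta^{-1}$.

Hence $\Gamma'(S)=\Gamma(\theta(S))$ is given by bits. Each instance of (P1), (P2), (7) or (8) transfers between $\Gamma$ and $\Gamma'$ by a case split over at most two such restrictions. The part of the proof after (8), including Lemmas 5 and 6, uses no other property of the palette. We carry it out for $\Gamma'$, the fixed set $[t]$ and the constant $p=12k/t$.

In the last display of that proof, the first inequality is a nonnegative combination of the instances of (8) and of inequalities $F_c(A)\ge0$ with $A$ small. The other two inequalities compare constants. Finally we transfer the resulting $j$-centre back to $\Gamma$. Thus each of the at most $n$ induction steps is short.

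### 5.6 Translating Section 4

The renaming of colours is defined by bits, using least-element choices and counting. Its bijectivity is proved in the same way as for $\theta$. Split into cases according to its image $D$. There are at most $\binom n{2k}$ cases, which is polynomial by §5.2.

In each case the renamed palette is given by bits and provably satisfies (P1)–(P3). Substitute these bits into the short proof of Lemma 4. Then split into cases according to $\sigma$ and the sets $\sigma^\pm\cap I$. Again there are polynomially many cases. In each of them, the final computation is a nonnegative combination of instances of Lemma 3, inequality (7) and Lemma 7.

This gives a short Frege refutation in Case II and proves part 1 of Theorem 1.

### 5.7 Bounded depth

When threshold gates are available, every construction above has bounded depth except the recursive definition of $\Phi$. Suppose $k\le n^{1-\varepsilon}$. Define instead
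$$\Phi(\pi,\sigma)=\sum y_{\lambda(\sigma_1)}\cdots y_{\lambda(\sigma_l)},$$
where the sum is over all chains $\pi=\sigma_0\subset\sigma_1\subset\dots\subset\sigma_l=\sigma$ that add one element at a time.

Each coefficient is now a single parity of at most $(l!)^2$ conjunctions of label bits, one for each chain and each ordering of the monomial. Since $n\le(n/k)^{1/\varepsilon}$, §5.2 gives
$$(l!)^2\le n^{2\ell}\le(n/k)^{2\ell/\varepsilon}=N^{O(1/\varepsilon)}.$$
Identity (9) follows by multiplying out, since both sides are parities of the same conjunctions. The rest of the proof is unchanged. The resulting $\mathrm{TC}^0$-Frege refutation has absolutely bounded depth and size $N^{O(1/\varepsilon)}$. This proves part 2 and completes the proof of Theorem 1. ∎
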